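# The norm of random Kikuchi matrices: exact limits, outliers, and the exponent 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kothari and Xu proved that the normalized level-$\ell$ Kikuchi matrix of a Gaussian tensor of order $2k$ has norm $O_k(\sqrt\ell)$ for $\ell\le n^{\delta}$. We determine this norm to first order at every level $\ell=o(n)$, with or without a planted spike, in terms of an explicit deterministic operator. At large levels the norm lies between $2^{1/2}$ and $2^{5/4}$ times $k^{-3/4}\sqrt\ell$. The best previous bounds had orders $k^{-1}\sqrt\ell$ and $k^{-1/2}\sqrt\ell$, so neither was sharp. For every $k\ge2$ and every large fixed $\ell$, we show that the matrix has eigenvalues beyond the edge of its limiting spectral distribution. At these levels this gives a negative answer to the strong convergence question of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang.

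## 1. Introduction

Fix an even tensor order $r=2k$. For $k\le \ell\le n/2$ put
$$N=\binom{\ell}{k},\qquad d=N\binom{n-\ell}{k}.$$
For $E\in\binom{[n]}{2k}$, let $X_E$ be the matrix indexed by $\ell$-subsets of $[n]$ whose $(I,I')$ entry is $1$ if $I\triangle I'=E$ and $0$ otherwise. The Kikuchi matrix [WEM] is $M=\sum_E g_EX_E$, where the $g_E$ are independent standard Gaussians. For $\theta\ge0$ set
$$Y=M/\sqrt d,\qquad J=d^{-1}\sum_E X_E,\qquad Y_\theta=Y+\theta J .$$
In tensor PCA one observes $g_E+\lambda\prod_{i\in E}v_i$ with $v\in\{\pm1\}^n$. Up to conjugation by a diagonal sign matrix, the normalized Kikuchi matrix of these observations has the law of $Y_\theta$ with $\theta=\lambda\sqrt d$.

### 1.1 Previous results

- Matrix concentration gives $\|Y\|=O(\sqrt{\ell\log n})$ [WEM].
- The results of Bandeira, Cipolloni, Schröder and van Handel [BCSvH] give $\|Y\|\to2$ for $\ell<2k$. They also locate the spiked transition for $\ell<3k/2$.
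- Kothari and Xu [KX] proved $\|Y\|=O_k(\sqrt\ell)$ for $\ell\le n^{\delta}$. Schmidhuber and Hastings [SH] proved a sparse analogue, also with constants depending on $k$.
- The strongest results are due to Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [B1]. For fixed $k,\ell$ they show that $Y$ converges weakly to an explicit operator $\Sigma=\Sigma_{k,\ell}$, recalled in Section 5, with $\|\Sigma\|\asymp\max\{1,\sqrt\ell/k\}$. They also prove $\|Y\|\lesssim\sqrt{\ell/k}$ for $\ell\lesssim n/(k^2\log^2n)$.

The bounds of [B1] leave a gap of order $\sqrt k$. That paper proves $\|Y\|\to\|\Sigma\|$ for a complex "directed" variant of the matrix, and asks when this holds for $Y$ itself.

### 1.2 The limit operator

A **network** is a finite loopless multigraph, taken up to isomorphism, with two kinds of vertices:

- exactly $\ell$ **terminals**, pairwise nonadjacent and each of degree at most $1$;
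- any number of **nodes**, each of degree at most $2k$.

To **grow** a network at a set $A$ of $k$ terminals, merge $A$ into one new node and attach $k$ new terminals to that node.

A node is **prunable** if it is adjacent to exactly $k$ terminals. To **prune** it, delete those terminals and split the node into $k$ terminals, each receiving at most one of its remaining edges. Pruning undoes growth.

Let $G(x,y)$ be the number of sets $A$ at which $x$ grows into $y$. Let $P(y,x)$ be the number of nodes of $y$ whose pruning gives $x$. Let $\iota(x)$ be the number of isolated terminals of $x$. On the Hilbert space with the networks as an orthonormal basis, define a matrix $L$ and a diagonal matrix $V$ by
$$L(y,x)=\sqrt{G(x,y)P(y,x)/N},\qquad V(x)=\binom{\iota(x)}{k}\Big/N .$$
Put
$$\Lambda(\theta)=\|L+L^*+\theta V\| .$$
Let $\Lambda_m(\theta)$ be the norm of the finite principal submatrix indexed by networks with at most $m$ nodes. Then $\Lambda_m(\theta)\uparrow\Lambda(\theta)$. We abbreviate $\Lambda=\Lambda_{k,\ell}=\Lambda(0)$ and $\Lambda_m=\Lambda_m(0)$.

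### 1.3 New results

**Theorem 1 (the norm at every level).** Let $k\le\ell\le n/2$, $\theta\ge0$ and $m=\lceil \ell(n/\ell)^{1/4}\rceil$. Let $Z$ be either $\|Y_\theta\|$ or $\lambda_{\max}(Y_\theta)$. Then
$$|\mathbb EZ-\Lambda_m(\theta)|\le C_k(\sqrt\ell+\theta)\Big(\frac{\ell}{n}\Big)^{1/5},\qquad 
\mathbb P(|Z-\mathbb EZ|>t)\le2\exp\Big(-\frac{t^2}{2}\Big(\frac n{8\ell}\Big)^k\Big).$$
In particular, for fixed $k,\ell,\theta$, we have $Z\to\Lambda(\theta)$ in probability.

**Theorem 2 (sharp dependence on the order).** Fix $k\ge2$. If $\ell\to\infty$ and $\ell=o(n)$, then with probability $1-o(1)$,
$$(2^{1/2}-o(1))\frac{\sqrt\ell}{k^{3/4}}\ \le\ \|Y\|\ \le\ (2^{5/4}+o(1))\frac{\sqrt\ell}{k^{3/4}} .$$
The same bounds hold for $\Lambda_{k,\ell}$ as $\ell\to\infty$.

Thus at large levels, the unspecified constant in the bound $\|M\|\le O_r(1)(n\ell)^{r/4}\sqrt\ell$ of [KX] is determined within a factor $2^{3/4}<1.69$, for every even $r\ge4$.

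**Theorem 3 (outliers).**

(a) For every $k\ge2$, we have $\liminf_{\ell\to\infty}\Lambda_{k,\ell}/\|\Sigma_{k,\ell}\|>1$. Hence $Y$ does not converge strongly to $\Sigma$ at any sufficiently large fixed level.

(b) For all $\ell\ge k\geq 1$,
$$\Lambda_{k,\ell}^2\ \ge\ \frac{\ell}{2k^{3/2}}\Big(\frac{\ell-k}{\ell+k}\Big)^k .$$

Part (b) applies to the double limit studied in [B1], where $n\to\infty$ and then $\ell\to\infty$ with $k^2/\ell\to\alpha>0$. There $Y$ converges weakly to a bounded $e^{-\alpha}$-Gaussian variable. By (b), its norm nevertheless diverges, at rate at least $c_\alpha k^{1/4}$.

**Corollary 4 (tensor PCA).** Fix $k\ge2$.

(a) For fixed $\ell$, let $\theta_c=\max\{\theta\ge0:\Lambda(\theta)=\Lambda\}$. Then $\theta_c\le\Lambda$. At $\lambda=\theta/\sqrt d$, the limit of the top eigenvalue exceeds its null value if and only if $\theta>\theta_c$.

(b) Let $\ell\to\infty$ with $\ell=o(n)$, and fix $\eta>0$. Thresholding the top eigenvalue detects the spike with error probability $o(1)$ whenever
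$$\lambda\ge(2^{5/4}+\eta)\,k!\,k^{-3/4}\,n^{-r/4}\,\ell^{1/2-r/4}.$$

**Scope.** We treat even orders only. The upper bound in Theorem 2 needs $\ell$ large in terms of $k$. We do not prove that $\Lambda_{k,\ell}/\sqrt\ell$ converges, and we do not bound $\theta_c$ from below.

**Where the exponent comes from.** Informally, $\Lambda^2/4$ is the typical number of prunable nodes, which is at most $\ell/k$. The operator $\Sigma$ removes a node only through the terminals it was created with, and this gives order $\ell/k^2$. But the tensor is symmetric, so any $k$ of a node's $2k$ legs will do. In a random network with $\ell/k$ nodes, half of the legs end in terminals, and a fraction of order $k^{-1/2}$ of the nodes is prunable. This gives $\ell/k^{3/2}$. Section 4 shows that no test vector does better by more than a constant factor.

**Methods from earlier work.** Representing a Gaussian matrix by creation and annihilation operators is classical, and it was recently developed into a tool for norm bounds in [B2]; see also [BKM]. The dominance of steps that use fresh indices underlies [KX, B1, SH]. Our test vectors use the configuration model. They resemble the guiding states of [H, SOKB], with overlapping hyperedges in place of disjoint ones.

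### 1.4 Two elementary norm bounds

**(S)** If $|K_{yx}|\le\sqrt{a_{yx}b_{yx}}$ with $a,b\geq0$, then Cauchy–Schwarz gives
$$\|K\|^2\le\Big(\sup_x\sum_y a_{yx}\Big)\Big(\sup_y\sum_x b_{yx}\Big).$$
In particular, if $K$ counts moves, then $\|K\|^2$ is at most the maximal number of moves out of a state times the maximal number of moves into a state.

**(B)** The norm of a block matrix is at most the norm of any scalar matrix whose entries dominate the norms of the blocks.

Since $\sum_yG(x,y)=N$ and $\sum_xP(y,x)\le\ell/k$, (S) gives
$$\|L\|\le\sqrt{\ell/k},\qquad \Lambda(\theta)\le2\sqrt{\ell/k}+\theta. \tag{1}$$

## 2. Proof of Theorem 1

For an integer $m\ge1$ put
$$\varepsilon=\frac{2k^2m}{n-\ell},\qquad \sigma^2=\Big(\frac{8\ell}{n}\Big)^k.$$
We prove that
$$(1-\varepsilon)\Lambda_m(\theta)-2\sigma\sqrt m\ \le\ \mathbb EZ\ \le\ \binom n\ell^{1/2m}\Big(\Lambda_m(\theta)+2\sqrt{\varepsilon m}+2\theta\sqrt\varepsilon\Big). \tag{2}$$

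### 2.1 Concentration

For a unit vector $u$ and a $k$-set $A$, let $q(A)=\sum_{I\supseteq A}u_I^2$. Then $\sum_Aq(A)=N$, and
$$|\langle u,X_Eu\rangle|\le\sum_{A\in\binom Ek}\sqrt{q(A)\,q(E\setminus A)} .$$
Hence
$$\frac1d\sum_E\langle u,X_Eu\rangle^2\le\binom{2k}{k}\frac{N^2}{d}\le\sigma^2 .$$
So $Z$ is a $\sigma$-Lipschitz function of $g$. Gaussian concentration [BLM, Ch. 5] gives
$$\log\mathbb E\,e^{t(Z-\mathbb EZ)}\le t^2\sigma^2/2\qquad(t\in\mathbb R), \tag{3}$$
and the tail bound in Theorem 1 follows.

### 2.2 States and their networks

A **state** is a pair $(I,\mathcal E)$, where $I\in\binom{[n]}\ell$ and $\mathcal E$ is a finite multiset of $2k$-subsets of $[n]$, called hyperedges. States index the orthonormal Hermite basis of vector-valued functions of $g$. The multiplicity of $E$ is the Hermite degree in $g_E$.

By the Hermite recurrence, multiplication by $Y_\theta$ acts in this basis as
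$$\mathcal Y=d^{-1/2}(C+C^*)+\theta J.$$
Here $J$ acts on $I$ alone. The operator $C$ sums over the moves
$$(I,\mathcal E)\to(I\triangle E,\ \mathcal E+E),\qquad E=A\cup B,\quad A\in\tbinom Ik,\quad B\in\tbinom{[n]\setminus I}k .$$
The weight of a move is the square root of the multiplicity of $E$ in $\mathcal E+E$. All entries of $\mathcal Y$ are nonnegative.

The **degree** of a site $i\in[n]$ is $\mathbf 1_{i\in I}$ plus the number of hyperedges containing $i$, counted with multiplicity. A state is **regular** if all degrees are at most $2$. A move is **fresh** if all sites of $B$ have degree $0$. Fresh moves have weight $1$ and preserve regularity. Let $F$ be the part of $C$ formed by the fresh moves. If $|\mathcal E|\le m$, then at most a fraction $\varepsilon$ of the sets $B$ fail to be fresh.

To each state $\xi$ we assign a network $\pi(\xi)$. Its terminals are the elements of $I$, and its nodes are the hyperedges. Each site of degree exactly $2$ gives an edge between the two objects containing it. All other sites are ignored.

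A fresh move $\xi\to\xi'$ preserves the degrees in $A$ and gives the sites of $B$ degree $2$. So $\pi(\xi')$ is the growth of $\pi(\xi)$ at $A$. Moreover, $\xi$ is determined by $\xi'$ and the new node. This gives two counts.

1. A state over $x$ has at most $G(x,y)\binom{n-\ell}k$ fresh successors over $y$. If it is regular, it has exactly $G(x,y)\binom{n-u(x)}k$. Here $u(x)=\ell+2k\cdot\#\text{nodes}-\#\text{edges}$ is its number of sites of positive degree.
2. A state over $y$ has at most $P(y,x)$ fresh predecessors over $x$. If it is regular, it has exactly $P(y,x)$, and they are all regular.

Let $e_x$ be the normalized indicator of the regular states over $x$. This set is nonempty when $n\ge u(x)$. The two exact counts give
$$d^{-1/2}\langle e_y,Fe_x\rangle=L(y,x)\sqrt{\binom{n-u(x)}k\Big/\binom{n-\ell}k}. \tag{4}$$

### 2.3 The upper bound in (2)

Compress all operators to states with $|\mathcal E|\le m$. Apply (S) with $a=1$ on non-fresh moves and $b$ equal to the multiplicity. This gives
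$$\|C-F\|^2\le\varepsilon d\cdot m .$$

Let $J_0$ be the part of $J$ in which neither the removed set $A$ nor the inserted set $B$ meets a hyperedge. These moves preserve the network. The matrix $J_0$ is symmetric, and its row sums over $x$ are at most $V(x)$.

Entrywise, $0\le J-J_0\le W+W^*$, where $W$ is the part of $J$ in which $B$ meets a hyperedge. By (S), $\|W\|\le\sqrt\varepsilon$.

By counts 1 and 2 and (S), the $(y,x)$ block of $d^{-1/2}F$ has norm at most $L(y,x)$. So (B) gives
$$\|d^{-1/2}(F+F^*)+\theta J_0\|\le\Lambda_m(\theta).$$
The compression $\mathcal Y_m$ of $\mathcal Y$ therefore has norm at most $\Lambda_m(\theta)+2\sqrt{\varepsilon m}+2\theta\sqrt\varepsilon$.

A walk of $m$ steps from $(I,\varnothing)$ never has more than $m$ hyperedges. Hence
$$\mathbb E\|Y_\theta\|^{2m}\le\mathbb E\operatorname{Tr}Y_\theta^{2m}=\sum_I\|\mathcal Y^m(I,\varnothing)\|^2\le\binom n\ell\|\mathcal Y_m\|^{2m}.$$
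This proves the upper bound.

### 2.4 The lower bound in (2)

Since $Y_\theta$ has trace zero, $Z\ge0$. So we may assume $\varepsilon<1$, and then $e_x$ is defined for every $x$ with at most $m$ nodes. Moving $k$ isolated terminals to sites of degree $0$ shows that $\langle e_x,Je_x\rangle\ge(1-\varepsilon)V(x)$.

Let $f\ge0$ be a unit Perron vector for $\Lambda_m(\theta)$, and put $\psi=\sum_xf(x)e_x$. Then $\psi$ is a vector-valued polynomial in $g$ of degree at most $m$, and $\mathbb E|\psi|^2=1$. By (4) and the nonnegativity of all entries,
$$(1-\varepsilon)\Lambda_m(\theta)\le\langle\psi,\mathcal Y\psi\rangle\le\mathbb E\big[Z|\psi|^2\big].$$

The Gaussian log-Sobolev inequality gives
$$\operatorname{Ent}(|\psi|^2)\le2\sum_I\mathbb E|\nabla\psi_I|^2\le2m .$$
By the variational formula for entropy [BLM, Ch. 4] and (3), every $t>0$ satisfies
$$t\,\mathbb E\big[(Z-\mathbb EZ)|\psi|^2\big]\le2m+t^2\sigma^2/2 .$$
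Optimizing over $t$ gives $\mathbb E[Z|\psi|^2]\le\mathbb EZ+2\sigma\sqrt m$. This proves (2).

Finally, let $\tau=\ell/n$ and $m=\lceil\ell\tau^{-1/4}\rceil$. Then:

- $\binom n\ell^{1/2m}\le\exp\big(\tfrac12\tau^{1/4}\log(e/\tau)\big)=1+O(\tau^{1/5})$;
- $\varepsilon=O_k(\tau^{3/4})$;
- $\sqrt{\varepsilon m}+\sigma\sqrt m=O_k(\sqrt\ell\,\tau^{1/4})$.

Together with (1) and (2), these estimates prove Theorem 1. ∎

## 3. Lower bounds on $\Lambda$

Fix $s\ge0$. Take $m$ labelled nodes with $2k$ labelled ports each, together with $s$ spare ports. Let $\Omega_m$ be the set of partial matchings of the ports that leave exactly $\ell$ ports unmatched. We call these ports *open*.

Each matching defines a network. Every open port gives a terminal, which is joined to the node owning the port, or is isolated if the port is spare. Every matched pair of ports on two distinct nodes gives an edge. Other matched pairs are ignored.

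An *extension* of $\xi\in\Omega_m$ is formed as follows. Choose a set $A$ of $k$ open ports, insert a new node in one of $m+1$ positions, and match $A$ injectively to ports of the new node. For each $A$ there are
$$b_m=(m+1)\binom{2k}k\,k!$$
ways to do this. On networks, an extension is growth at $A$. It is determined by its result and the new node.

Let $K(\xi',\xi)$ be the number of extensions from $\xi\in\Omega_m$ to $\xi'\in\Omega_{m+1}$, divided by $\sqrt{b_mN}$. By (S), the $(y,x)$ block of $K$ has norm at most $L(y,x)$. By (B), for every $m$,
$$\big\|(K+K^*)|_{\Omega_0\cup\dots\cup\Omega_m}\big\|\le\Lambda_m. \tag{5}$$

**Proof of Theorem 3(b).** Take $m=\lfloor\ell/k\rfloor$. Let $h$ be the even element of $\{\ell,\ell+1\}$, and choose $s$ so that there are $\ell+h$ ports in total. Then $|\Omega_m|=(\ell+h)!/(\ell!\,h!!)$, so
$$\frac{|\Omega_{m+1}|}{|\Omega_m|}=\prod_{i=1}^k\frac{(\ell+h+2i-1)(\ell+h+2i)}{h+2i}\le4^k(\ell+k)^k .$$
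Testing $K$ on the uniform unit vectors of $\Omega_m$ and $\Omega_{m+1}$ gives
$$\Lambda^2\ge b_mN\frac{|\Omega_m|}{|\Omega_{m+1}|}\ge\frac\ell k\binom{2k}k4^{-k}\Big(\frac{\ell-k}{\ell+k}\Big)^k .$$
It remains to use $\binom{2k}k\ge4^k/(2\sqrt k)$. ∎

For small $k$ we need better test vectors. Given positive integers $a=(a_0,\dots,a_{2k})$, define
$$S_1=\sum_j ja_j,\qquad S_2=\sum_j(2k-j)a_j,\qquad S_3=\sum_{j=1}^{2k}\sqrt{j(2k-j+1)a_ja_{j-1}},$$
$$\gamma(a)=\frac{a_k}{S_1}\Big(\frac{S_3^2}{S_1S_2}\Big)^k .$$

**Proposition 5.** Fix $k$ and $a$. There is an integer $C$ such that $\Lambda_{C\ell}\ge\big(2\sqrt{\gamma(a)}-o(1)\big)\sqrt\ell$ as $\ell\to\infty$.

*Proof.* Adding a fixed number of isolated terminals is injective on networks. It does not decrease $G$ or $P$, and it changes $N$ by a factor $1+o(1)$. So we may assume that $\ell=2tS_1$ for an integer $t$. Take $s=0$.

Let $\mathcal L$ be the lattice of integer vectors $(u_0,\dots,u_{2k})$ with $\sum_j ju_j=0$. Fix a box $\mathcal B$ in $\mathcal L$, with respect to some basis. For $\mathbf n\in2ta+\mathcal B$, let $\Omega_{\mathbf n}$ be the set of matchings in which exactly $n_j$ nodes have $j$ open ports, for each $j$. Let $e_{\mathbf n}$ be its normalized indicator.

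Put $m=\sum_j n_j$ and $h=2km-\ell$. Then $h$ is even, $h\sim2tS_2$, and
$$|\Omega_{\mathbf n}|=m!\,(h-1)!!\prod_j\frac{\binom{2k}j^{n_j}}{n_j!}.$$

Fix $\mathbf j=(j_1,\dots,j_k)\in[2k]^k$. Consider ordered $k$-tuples of open ports on distinct nodes, where the $i$-th node has $j_i$ open ports. There are $(1+o(1))\prod_ij_in_{j_i}$ such tuples. Extending at one of them leads to $\Omega_{\mathbf n'}$, where
$$\mathbf n'-\mathbf n=\mathbf 1_k+\sum_i(\mathbf 1_{j_i-1}-\mathbf 1_{j_i})\in\mathcal L$$
and $\mathbf 1_j$ denotes a coordinate vector. The formula for $|\Omega_{\mathbf n}|$ gives
$$\frac{|\Omega_{\mathbf n'}|}{|\Omega_{\mathbf n}|}\sim\frac{(m+1)\binom{2k}k}{n_k}\prod_{i=1}^k\frac{h\,j_in_{j_i}}{(2k-j_i+1)\,n_{j_i-1}} .$$
Each set $A$ has $k!$ orderings. So the contribution of $\mathbf j$ to $\langle e_{\mathbf n'},Ke_{\mathbf n}\rangle$ is asymptotic to
$$\frac{\prod_ij_in_{j_i}}{k!}\sqrt{\frac{b_m|\Omega_{\mathbf n}|}{N|\Omega_{\mathbf n'}|}}\ \sim\ \sqrt{n_k}\,\prod_{i=1}^k\sqrt{\frac{j_i(2k-j_i+1)\,n_{j_i}n_{j_i-1}}{\ell h}} .$$
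Summing over $\mathbf j$ gives $(1+o(1))\sqrt{\gamma(a)\ell}$.

Now test (5) on $\sum_{\mathbf n\in2ta+\mathcal B}e_{\mathbf n}$, which involves only $O(\ell)$ nodes. The shifts $\mathbf n'-\mathbf n$ form a fixed finite set. So the fraction of $\mathbf n$ for which some shift leaves the box tends to $0$ as the box grows. Let $\ell\to\infty$ first, and then let the box grow. ∎

We use the following choices of $a$.

- **All $k$.** Take $a_j=\binom{2k}j$. Then $S_1=S_2=S_3=k4^k$, so
$$\gamma(a)=\frac{1}{k}\binom{2k}k4^{-k}\ge\frac1{2k^{3/2}}. \tag{6}$$
For $k\ge5$ this exceeds $k^{-2}$. For $k=4$, $\gamma(a)=70/1024>1/16$.
- **$k=3$.** Take $a_j=\binom6j2^j3^{6-j}$. Then $S_3^2=S_1S_2$, and $\gamma(a)=4320/37500=0.1152>1/9$.
- **$k=2$.** Take $a=(16,36,54,9,1)$. Then $(S_1,S_2,S_3)=(175,289,216)$, and $\gamma(a)=0.2626\ldots>1/4$.

In summary,
$$\text{for every }k\ge2\text{ there is }a\text{ with }\gamma(a)>k^{-2}. \tag{7}$$

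## 4. The upper bound on $\Lambda$

**Proposition 6.** For fixed $k\ge2$, we have $\limsup_{\ell\to\infty}\|L\|^2/\ell\le\sqrt2\,k^{-3/2}$.

We introduce operators that delete a hyperedge with any number $j\geq1$ of terminals. They commute asymptotically, so they can be replaced by scalars $z_j$. Two adjacent hyperedges can be deleted in either order. This gives approximate quadratic relations among the $z_j$, and these relations prevent $z$ from concentrating at $j=k$.

Throughout this section $r=2k$ is fixed, $\ell\to\infty$, and implied constants may depend on $k$.

### 4.1 Deletion operators

Take $n=n(\ell)\ge\ell^2$, to be chosen below. Let $\mathcal H$ be the finite-dimensional space with the regular states on $[n]$ as an orthonormal basis, where now $|I|$ is arbitrary.

The **type** of a hyperedge $E$ is $|E\cap I|$. Let $t_j$ be the number of hyperedges of type $j$, viewed as a diagonal operator. By regularity, $\sum_jjt_j\le|I|$, and each hyperedge meets at most $r$ others.

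Let $1\le j\le r$. *Deleting* a hyperedge $E$ of type $j$ replaces $(I,\mathcal E)$ by $(I\triangle E,\mathcal E-E)$. The inverse operation *adds* a hyperedge made of $r-j$ sites of $I$ and $j$ sites of degree $0$. Both operations preserve regularity. Let $D_j$ send a state to the sum of its type-$j$ deletions, and put
$$\kappa_j=\frac{\ell^{r-j}n^j}{(r-j)!\,j!},\qquad c_j=\frac{D_j}{\sqrt{\ell\kappa_j}} .$$

On states with $|I|=\ell$, the operator $D_k$ is the restriction of $F^*$ to regular states. Also $\kappa_k\sim d$. By (4), we can choose $n(\ell)$ so large that the top eigenvalue $\gamma_\ell$ of $c_k^*c_k$ on these states satisfies
$$\gamma_\ell\ge\|L\|^2/\ell-o(1).$$
Let $\psi$ be a corresponding real unit eigenvector. Pass to a subsequence along which $\gamma_\ell\to\gamma:=\limsup\gamma_\ell$. It suffices to show that $k\gamma\le\sqrt{2/k}$.

We only apply words of fixed length to $\psi$. So all operator estimates below refer to states with $|I|=\ell+O(1)$. Such a state has:

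- at most $\ell+O(1)$ deletions;
- at most $(1+o(1))\kappa_j$ additions of type $j$;
- $O(\kappa_j/\ell^b)$ additions of type $j$ that contain $b$ prescribed sites.

In particular, (S) gives $\|c_j\|\le1+o(1)$.

**Lemma 7.** All commutators $[c_i,c_j]$ and $[c_i,c_j^*]$ have norm $o(1)$.

*Proof.* Operations on disjoint hyperedges commute, and neither affects whether the other is allowed. These terms cancel in each commutator. For the terms in which the two hyperedges meet, we have the following counts.

| Product | Moves out of a state | Moves into a state |
|---|---|---|
| $D_iD_j$ or $D_jD_i$ | $O(\ell)$ | $O(\kappa_i\kappa_j)$ |
| $D_iD_j^*$ | $O(\kappa_j)$ | $O(\kappa_i)$ |
| $D_j^*D_i$ | $O(\ell)\cdot O(\kappa_j/\ell)$ | $O(\ell)\cdot O(\kappa_i/\ell)$ |

The first two rows use that a hyperedge meets $O(1)$ hyperedges, including itself. The last row uses the bound on additions containing a prescribed site. By (S), each of these parts has norm $O(\sqrt{\ell\kappa_i\kappa_j})$. Dividing by $\ell\sqrt{\kappa_i\kappa_j}$ proves the lemma. ∎

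Pass to a further subsequence along which $\langle\psi,w\psi\rangle$ converges for every word $w$ in the $c_j$ and $c_j^*$. By Lemma 7, the limits define a positive unital functional $\omega$ on the commutative algebra $\mathbb C[z_1,\bar z_1,\dots,z_r,\bar z_r]$. It satisfies $\omega(|z_jf|^2)\le\omega(|f|^2)$ for every polynomial $f$.

By the GNS construction and the spectral theorem for commuting bounded normal operators, $\omega$ is integration against a compactly supported probability measure $\mu$ on $\mathbb C^r$. The eigenvalue equation for $\psi$ gives $\omega\big((|z_k|^2-\gamma)^2\big)=0$. Thus
$$|z_k|^2=\gamma\qquad\mu\text{-almost surely}. \tag{8}$$

### 4.2 Deleting two adjacent hyperedges

For $z\in\mathbb C^r$ and $1\le j<r$, put
$$\alpha_j=\sqrt{r-j}\;z_j,\qquad\beta_j=\sqrt{j+1}\;z_{j+1},$$
and define
$$\Xi(z)=\sum_{j=1}^rj|z_j|^2+\sum_{1\le i<j<r}\frac{ij}{i+j}\,|\beta_i\alpha_j-\beta_j\alpha_i|^2 .$$

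**Lemma 8.** $\int\Xi\,d\mu\le1$.

*Proof.* Let $\mathcal H^\bullet$ have as an orthonormal basis the pairs $(\xi,a)$, where $\xi=(I,\mathcal E)$ is regular and $a\in I$ is a marked site. For $1\le i,j<r$, define three operators.

- $U:\mathcal H\to\mathcal H^\bullet$ sends $\xi$ to $|I|^{-1/2}\sum_{a\in I}(\xi,a)$. Thus $UU^*$ averages over the mark.
- $R_j:\mathcal H\to\mathcal H^\bullet$ sums over all ways to delete a hyperedge $E$ of type $j$ and mark one of the $r-j$ sites that enter $I$. It then divides by $\sqrt{(r-j)\kappa_j}$.
- $Q_i:\mathcal H^\bullet\to\mathcal H$ gives $0$ unless the mark lies in a hyperedge of type $i+1$. In that case it deletes this unique hyperedge, forgets the mark, and divides by $\sqrt{(i+1)\kappa_{i+1}}$.

The definitions give, in operator norm,
$$U^*R_j=\sqrt{r-j}\,c_j+o(1),\qquad Q_iU=\sqrt{i+1}\,c_{i+1}+o(1). \tag{9}$$
Each marked state is used by at most one $Q_i$ and has one image under it. Each state has at most $(1+o(1))(i+1)\kappa_{i+1}$ preimages under $Q_i$. So Cauchy–Schwarz gives
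$$\sum_i\|Q_i\varphi\|^2\le(1+o(1))\|\varphi\|^2 . \tag{10}$$

*Step 1: the exchange relation.* We claim that
$$\|Q_iR_j-Q_jR_i\|=o(1). \tag{11}$$
The operator $Q_iR_j$ deletes a hyperedge $E$ of type $j$, and then a hyperedge $E'$ that meets $E$ at the mark. Its squared normalization is
$$(r-j)\kappa_j\,(i+1)\kappa_{i+1}=\frac{\ell^{2r-i-j-1}\,n^{i+j+1}}{(r-i-1)!\,i!\,(r-j-1)!\,j!},$$
which is symmetric in $i$ and $j$.

If $|E\cap E'|=1$, then $E'$ had type $i$ before $E$ was deleted. These terms therefore delete a pair of hyperedges of types $i$ and $j$ that share exactly one site. They are the same in $Q_iR_j$ and in $Q_jR_i$.

The terms with $|E\cap E'|\ge2$ have $O(\ell)$ moves out of a state and $O(\kappa_{i+1}\kappa_j/\ell^2)$ moves into a state. By (S), their normalized norm is $O(\ell^{-1/2})$. This proves (11).

*Step 2: the part that depends on the mark.* Put $\varphi_j=(1-UU^*)R_j\psi$ for $j<r$, and $\varphi_r=0$. We claim that
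$$\|c_j\psi\|^2+\|\varphi_j\|^2\le(1+o(1))\,\langle\psi,t_j\psi\rangle/\ell . \tag{12}$$

Fix a state $\xi$ with $|I|=\ell'=\ell+O(1)$, and let $s=r-j$. For $A\in\binom Is$ define
$$f(A)=\sum_B\psi\big(\xi\text{ with }A\cup B\text{ added}\big),$$
where $B$ ranges over the $j$-sets of sites of degree $0$. Let $\bar f$ be the orthogonal projection of $f$ onto the constant functions. Then
$$|(c_j\psi)(\xi)|^2=\frac{\binom{\ell'}s}{\ell\kappa_j}\,\|\bar f\|^2 .$$

For $s\ge1$ we have $(R_j\psi)(\xi,\cdot)=Hf/\sqrt{s\kappa_j}$, where $H$ is the incidence matrix of points against $s$-subsets of $I$. This matrix maps constants to constants and mean-zero functions to mean-zero functions. It satisfies
$$HH^{\mathsf T}=\binom{\ell'-2}{s-1}\mathrm{Id}+\binom{\ell'-2}{s-2}\mathbf 1\mathbf 1^{\mathsf T}.$$
Therefore
$$\|\varphi_j(\xi,\cdot)\|^2\le\frac{\binom{\ell'-2}{s-1}}{s\kappa_j}\,\|f-\bar f\|^2 .$$

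The coefficients of $\|\bar f\|^2$ and $\|f-\bar f\|^2$ above both equal $(1+o(1))\,j!/(\ell n^j)$. By Cauchy–Schwarz,
$$\|f\|^2\le\frac{n^j}{j!}\sum_{A,B}\psi\big(\xi\text{ with }A\cup B\text{ added}\big)^2.$$
Summing over $\xi$ counts each state in the support of $\psi$ exactly $t_j$ times. This proves (12). Since $\sum_j jt_j\le\ell$ on the support of $\psi$, we obtain
$$\sum_jj\|c_j\psi\|^2+\sum_jj\|\varphi_j\|^2\le1+o(1). \tag{13}$$

*Step 3: conclusion.* Write $Q_iR_j\psi=(Q_iU)(U^*R_j)\psi+Q_i\varphi_j$. By (9) and (11),
$$\int|\beta_i\alpha_j-\beta_j\alpha_i|^2\,d\mu=\|Q_j\varphi_i-Q_i\varphi_j\|^2+o(1).$$
Also,
$$\frac{ij}{i+j}\|Q_j\varphi_i-Q_i\varphi_j\|^2\le i\|Q_j\varphi_i\|^2+j\|Q_i\varphi_j\|^2 .$$
Sum over $i<j$ and use (10). This shows that the second sum in $\Xi$ has integral at most $\sum_jj\|\varphi_j\|^2+o(1)$. The first sum has integral $\sum_jj\|c_j\psi\|^2+o(1)$. Now apply (13). ∎

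### 4.3 A scalar inequality

**Lemma 9.** If $k\ge2$ and $\Xi(z)\le1$, then $k|z_k|^2<\sqrt{2/k}$.

*Proof.* Put
$$p_j=j|z_j|^2,\qquad \rho_-=\sum_{j<k}p_j,\qquad\rho_+=\sum_{j>k}p_j,\qquad\delta=\sqrt{2/k},\qquad q=\frac1{1+\delta}.$$
Then $|\alpha_j|^2=\frac{2k-j}{j}p_j$ and $|\beta_j|^2=p_{j+1}$. Define weights
$$w_i=\frac ik\,q^{k-1-i}\quad(0\le i<k),\qquad w_j=q^{j-k}\quad(j\ge k).$$
Let $A_-$ and $B_-$ be the sums of $w_i|\alpha_i|^2$ and $w_i|\beta_i|^2$ over $1\le i<k$. Let $A_+$ and $B_+$ be the corresponding sums over $k\le j<2k$.

For $1\le i<k\le j$ we have $ij/(i+j)\ge i/2\ge w_iw_j/\delta^2$. Keep only these pairs in $\Xi$, and apply the triangle inequality in the Euclidean norm with weights $w_iw_j$. This gives
$$\sqrt{A_+B_-}-\sqrt{A_-B_+}\le\delta\sqrt{1-p_k-\rho_--\rho_+}. \tag{14}$$

Collecting the coefficient of each $p_j$, and using $\delta^2=2/k$, we find
$$A_+-B_+=p_k-\sum_{t=1}^kq^t\Big(\delta+\frac{2t}{k+t}\Big)p_{k+t},$$
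$$B_--A_-=\frac{k-1}k\,p_k-\sum_{t=1}^{k-1}q^t(1+t\delta)\Big(\delta+\frac1k\Big)p_{k-t}.$$
We have $q^t(1+t\delta)\le1$, $\ 2t/(k+t)\le t\delta^2$ and $p_k+\rho_-\le1$. Hence
$$A_+-B_+\ge p_k-\delta\rho_+,\qquad B_--A_-\ge p_k-\delta\rho_--\delta^2/2 .$$

Suppose that $p_k\ge\delta$. Then $1-\rho_\pm\ge\delta$, and
$$A_+-B_+\ge\delta(1-\rho_+)>0,\qquad B_--A_-\ge\delta(1-\rho_--\delta/2)>0 .$$
By Cauchy–Schwarz,
$$\sqrt{A_+B_-}-\sqrt{A_-B_+}\ \ge\ \sqrt{(A_+-B_+)(B_--A_-)}\ \ge\ \delta\sqrt{1-\delta/2-\rho_--\rho_+}.$$
Comparing with (14) gives $p_k\le\delta/2$, a contradiction. ∎

By (8) and Lemma 8, some $z$ satisfies both $|z_k|^2=\gamma$ and $\Xi(z)\le1$. Lemma 9 then gives $k\gamma<\sqrt{2/k}$. This proves Proposition 6. ∎

## 5. Proofs of the remaining results

**Proof of Theorem 2.** Proposition 5 with (6), and Proposition 6, give
$$(2^{1/2}-o(1))\,k^{-3/4}\sqrt\ell\ \le\ \Lambda_{C\ell}\ \le\ \Lambda\ \le\ 2\|L\|\ \le\ (2^{5/4}+o(1))\,k^{-3/4}\sqrt\ell .$$
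If $\ell=o(n)$, the integer $m$ in Theorem 1 eventually exceeds $C\ell$. So $\Lambda_{C\ell}\le\Lambda_m\le\Lambda$. By Theorem 1, $\|Y\|=\Lambda_m+o(\sqrt\ell)$ with probability $1-o(1)$. ∎

**Proof of Theorem 3(a).** Let $\Gamma$ be the adjacency matrix of the Kneser graph on $\binom{[\ell]}k$, in which disjoint sets are adjacent. The weak limit found in [B1] is
$$\Sigma=N^{-1/2}(T+T^*),\qquad T=\sum_{a\in\binom{[\ell]}k}T_a ,$$
where the $T_a$ are the creation operators on the trace monoid of $\Gamma$. They satisfy
$$T_a^*T_b=\mathbf 1_{a=b}\,\mathrm{Id}+\Gamma_{ab}\,T_bT_a^*,$$
and the $T_aT_a^*$ are commuting projections.

We need an upper bound on $\|\Sigma\|$ with an explicit constant. The following type of argument appears in [BKM, B2]; see also [CM].

If $a\ne b$ intersect, the projections $T_aT_a^*$ and $T_bT_b^*$ are orthogonal. Hence $\sum_aT_aT_a^*\preceq(\ell/k)\,\mathrm{Id}$. For $\ell\geq2k$, the eigenvalues of $\Gamma$ are $(-1)^i\binom{\ell-k-i}{k-i}$ for $0\le i\le k$, and $i=0$ corresponds to the constant vector [Lo]. Therefore
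$$\Gamma\preceq q\,\mathbf 1\mathbf 1^{\mathsf T}+O(\ell^{k-2})\,\mathrm{Id},\qquad q=\binom{\ell-k}k\Big/N=1-\frac{k^2+o(1)}\ell .$$
For a unit vector $f$ it follows that
$$\|Tf\|^2=N+\sum_{a,b}\Gamma_{ab}\langle T_b^*f,T_a^*f\rangle\le N+q\|T\|^2+O(\ell^{k-1}).$$
Thus $\|T\|^2\le(1+o(1))N\ell/k^2$, and so
$$\|\Sigma\|\le(2+o(1))\sqrt\ell/k .$$
By Proposition 5 and (7), $\liminf_\ell\Lambda/\|\Sigma\|\ge k\sqrt{\gamma(a)}>1$. By Theorem 1, $\|Y\|\to\Lambda$ at each fixed level, so strong convergence fails whenever $\Lambda>\|\Sigma\|$. ∎

**Proof of Corollary 4.** The function $\Lambda(\theta)$ is continuous. It is nondecreasing because all entries of $L$ and $V$ are nonnegative. The network with no nodes has $V=1$, so $\Lambda(\theta)\ge\Lambda_m(\theta)\ge\theta$. Part (a) now follows from Theorem 1.

For (b), we have $\sqrt d\sim(n\ell)^{k/2}/k!$. The hypothesis therefore gives
$$\theta\ge(2^{5/4}+\eta-o(1))\,k^{-3/4}\sqrt\ell .$$
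By Theorem 1, the top eigenvalue in the spiked model is at least $(1-o(1))\theta$ with high probability. By Theorem 2, in the null model it is at most $(2^{5/4}+o(1))k^{-3/4}\sqrt\ell$. The threshold $(2^{5/4}+\eta/2)k^{-3/4}\sqrt\ell$ separates the two. ∎
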